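\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\fp}{{{\bf F}_p}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\gP}{{\mathfrak P}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\St}{{\rm St}}
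\newcommand{\Gr}{{\rm G}}
\newcommand{\Hr}{{\rm H}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Spec}{{\rm Spec}\,}

\begin{document}

\title[Lattices of Siegel modular forms]{Cubic Stickelberger elements and lattices of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Siegel modular forms of genus $g$, prime level and character $\chi$ which are integral at every cusp form a projective module over $\Z[\chi]$. We show that in every genus $g\geq 2$ this module can fail to have a basis, and that the order of its Steinitz class is unbounded. The proof determines the highest differences of the Steinitz class as a function of the weight. They are given by a quadratic and a cubic Stickelberger element acting on a prime above the level.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip

\noindent \S 1. Introduction\\
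\S 2. Differences of determinants of cohomology\\
\S 3. The branch divisor of the Siegel cover\\
\S 4. Intersection numbers and the class formula\\
\S 5. Lattices without a basis
\medskip

\section{Introduction}

Let $\A$ be the moduli stack over $\Z$ of principally polarized abelian schemes of dimension $g\geq 2$, and let $\omega$ be the determinant of its Hodge bundle. For an odd prime $p$, the pairs $(A,x)$ with $x$ a point of order $p$ on $A$ form a finite cover of $\A_\Q$. Let $\X$ be the normalization of $\A$ in this cover. The group $\fp^*$ acts on $\X$ by the diamond operators $\langle b\rangle(A,x)=(A,bx)$. Given a character $\chi$ of $\fp^*$ of order $r>1$, with values in $O=\Z[\zeta_r]$, one has the lattice
$$
M_k(\chi)=\{f\in \Hr^0(\X,\omega^k)\otimes_\Z O\ :\ \langle b\rangle^*f=\chi(b)f \hbox{ for all } b\in\fp^*\}
$$
and its sublattice $S_k(\chi)$ of cusp forms. In classical terms, these are the Siegel modular forms of weight $k$, Klingen level $p$ and character $\chi$ which are rational over $\Q(\zeta_r)$ and whose Fourier coefficients at all cusps are algebraic integers. A nonzero lattice $M$ over $O$ is isomorphic to $O^s\oplus{\mathfrak A}$ for an ideal ${\mathfrak A}$, and $M$ has a basis exactly when the Steinitz class $\St(M)=[{\mathfrak A}]\in\Cl(O)$ vanishes. This paper is about whether $M_k(\chi)$ and $S_k(\chi)$ always have bases.

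For elliptic cusp forms of weight two the corresponding question was answered by Chinburg, Pappas and Taylor. When $p\equiv 1$ mod $24$ and $r>3$ is prime, they show in [CPT, Theorem 1.3] that the Steinitz class is the image of a prime above $p$ under a quadratic Stickelberger element. G\"urel [Gu] treated higher even weights. A quadratic Stickelberger element is even, so the resulting examples without a basis come from real cyclotomic fields of class number greater than one, such as that of conductor $191$. We know of no earlier result on the question for Siegel forms of any genus $g\geq 2$. We will show that the answer is negative in every such genus.

Put $d=g(g+1)/2$. Throughout the paper we fix a multiple $e=e(g)$ of $4$ with the following two properties. The sheaf $\omega^e$ descends to an ample invertible sheaf on the minimal compactification of $\A$ over $\Z$, and every automorphism of a principally polarized abelian variety of dimension at most $g$, over any field, has order dividing $e$.

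\begin{thm}\label{nonfree}
Let $g\geq 2$ and $L\geq 1$ be integers. There are infinitely many integers $r$, and for each of them a set of primes $p\equiv 1$ {\rm mod} $r$ of positive density, such that the following holds for every character $\chi$ of $\fp^*$ of order $r$. Among any $L$ consecutive and sufficiently large multiples $k$ of $e$, there are at most $d-2$ for which $\St(M_k(\chi))$ has order $\leq L$. The same is true for $S_k(\chi)$.
\end{thm}

Thus the proportion of weights in $e\Z$ for which there is a basis can be made as small as we like.

Theorem \ref{nonfree} follows from a formula, which we now state. For $0<a<r$ prime to $r$, let $\sigma_a$ be the automorphism $\zeta_r\mapsto\zeta_r^a$, and let $\iota=\sigma_{r-1}$ be complex conjugation. Define elements of $\Z[1/r][{\rm Gal}(\Q(\zeta_r)/\Q)]$ by
$$
\theta_2=\sum_a\frac{a(a-r)}{2r^2}\,\sigma_a^{-1},\qquad
\theta_3=\sum_a\frac{a(a-r)(2a-r)}{6r^3}\,\sigma_a^{-1}.
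$$
The coefficient of $\sigma_a^{-1}$ in $\theta_3$ is $B_3(a/r)/3$, where $B_3$ is the third Bernoulli polynomial. Up to normalization, $\theta_3$ is therefore the Stickelberger element of order three of Kubert and Lang (see [La, Ch.~2]). Let $\gP_\chi$ be the prime of $O$ above $p$ modulo which $\chi(b)\equiv b^{(p-1)/r}$ for all $b$. Let $\delta>0$ be twice the degree of $c_1(\omega)^d$ on a toroidal compactification of $\A_\Q$. For a function $h$ of an integer $n$, write $\Delta h(n)=h(n+1)-h(n)$.

\begin{thm}\label{formula}
Suppose that $p\equiv 1$ {\rm mod} $er$. Let $h(n)$ be the image of $\St(M_{en}(\chi))$ in $\Cl(O)\otimes\Z[1/r]$. Then for all sufficiently large $n$,
\begin{align}
\Delta^{d-1}h(n)&=e^{d-1}\delta\,p^{g-1}(p-1)\cdot\theta_2[\gP_\chi],\label{quad}\\
(1-\iota)\,\Delta^{d-2}h(n)&=\tfrac12\,e^{d-2}\delta\,p^{g-2}(p-1)^3\cdot\theta_3[\gP_\chi].\label{cubic}
\end{align}
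The two numerical factors are integers. The same formulas hold for $S_{en}(\chi)$.
\end{thm}

If we formally put $g=d=1$ and $\delta=1/12$ in (\ref{quad}), the coefficient of $a^2\sigma_a^{-1}$ becomes $(p-1)/24r^2$, as in [CPT]. Formula (\ref{cubic}) has no counterpart in genus one. It takes place in the minus part of the class group, where imaginary quadratic fields supply classes of large order. The constant $\delta$ is highly divisible when $g$ is large, so no single field will do for all $g$. To prove Theorem \ref{nonfree} we use a family of quadratic fields, found by Dominguez, Miller and Wong [DMW], whose $2$-class groups are cyclic of unbounded order. We show that $\theta_3$ acts on these groups by a scalar of constant $2$-adic valuation.

The proof of Theorem \ref{formula} rests on the fact that the determinant of cohomology is a polynomial function of a line bundle, which goes back to Knudsen and Mumford [KM]. Pappas [Pa] brought this fact into Galois module theory, in the form of cubic structures. In [CPT] it is used to express equivariant Euler characteristics by intersection numbers on the branch locus of a tame cover of a regular scheme, and we use the same principle. Our base is a minimal compactification, which is singular, and the sheaves attached to $\chi$ need not be invertible on it. We therefore work in the Grothendieck group of coherent sheaves and take differences in the weight as well. These annihilate everything supported on a small closed subset, and on the complement the cover can be described by the theory of Oort and Tate.

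The method has some limits. It says nothing about the part of the class group at primes dividing $r$, or about weights not divisible by $e$. It gives only the differences (\ref{quad}) and (\ref{cubic}), and not the whole class $h(n)$. It does not treat the larger lattice of forms which are integral at just one cusp.

\section{Differences of determinants of cohomology}\label{diff}

\subsection{}
For a scheme $V$ of finite type over $\Z$, let $\Gr_0(V)$ be the Grothendieck group of coherent sheaves. Let $F_j\subset\Gr_0(V)$ be generated by the sheaves whose support has dimension at most $j$. An invertible sheaf $\N$ acts on $\Gr_0(V)$ by tensor product. Choosing a rational section of $\N$ on each integral closed subscheme shows that
\begin{equation}\label{unip}
(\N-1)F_j\subset F_{j-1}.
\end{equation}
If $V$ is a scheme over a field, the natural surjections $\CH_j(V)\to F_j/F_{j-1}$ take $c_1(\N)\cap\gamma$ to $(\N-1)\gamma$ (see [Fu, \S 15.1]).

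A polynomial over $\Q$ which takes integer values on $\Z$ maps $\Z_l$ continuously to itself for each prime $l$. In particular it maps $\Z[1/r]$ to itself.

\begin{lemma}\label{dense}
Let $C$ be a finite abelian group of order prime to $r$, let $c_1,\ldots,c_s\in C$, and let $P_1,\ldots,P_s$ be integer valued polynomials. If $\sum_iP_i(x)c_i=0$ for all integers $x\geq 0$, then the same holds for all $x\in\Z[1/r]$.
\end{lemma}

\begin{proof}
The sum is a continuous function of $x\in\prod_{l\mid\#C}\Z_l$, and the non-negative integers are dense in this product.
\end{proof}

\subsection{Negligible subsets}
Let $Y$ be a projective flat scheme over $\Z$ with an ample invertible sheaf $\O(1)$. Write $\nabla$ for the operator $\O(1)-1$. Let $p\equiv 1$ mod $r$ be a prime, so that $p$ splits completely in $O$, and set $C=\Cl(O)\otimes\Z[1/r]$.

\begin{Definition}
A closed subscheme $Z$ of $Y$ is {\sl $j$-negligible} if $\nabla^j$ is zero on $\Gr_0(Z_O)$ and on $\Gr_0(Z_\fp)$.
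\end{Definition}

\begin{Remark}\label{crit}
These groups are generated by the classes of integral closed subschemes. Hence, for $j\geq 1$, it suffices that each irreducible component of $Z$ either has dimension less than $j$, or has $\O(1)$ trivial on its reduced structure. In the first case we use (\ref{unip}).
\end{Remark}

Suppose that $Z$ is $j$-negligible and put $U=Y-Z$. Consider the two maps
$$
\Gr_0(Y_O)\xrightarrow{\nabla^j}\Gr_0(Y_O)\to\Gr_0(O)\xrightarrow{\det}C,\qquad
\Gr_0(Y_\fp)\xrightarrow{\nabla^j}\Gr_0(Y_\fp)\to\Gr_0(\fp)=\Z,
$$
in which the unnamed arrows are Euler characteristics. By the localization sequence they factor through homomorphisms
$$
s_j:\Gr_0(U_O)\to C,\qquad \epsilon_j:\Gr_0(U_\fp)\to\Z .
$$
Since $\Cl(\Z)=0$, the map $s_j$ vanishes on classes pulled back from $U$. Each prime $\gP$ of $O$ above $p$ gives a closed immersion $i_\gP:U_\fp\to U_O$. As $\det[O/\gP]=-[\gP]$, we have
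\begin{equation}\label{vert}
s_j(i_{\gP*}x)=-\epsilon_j(x)\,[\gP].
\end{equation}

\subsection{The branch locus formula}
Let $D$ be an effective Cartier divisor on $U$ which is a closed subscheme of $U_\fp$. Put $\N=\O_U(-D)|_D$. The $D_\gP=i_\gP(D)$ are disjoint Cartier divisors on $U_O$.

\begin{prop}\label{branch}
Let $\F$ be a coherent sheaf on $U$ which is flat over $\Z$. Let $\L$ be an invertible sheaf on $U_O$ such that $\L^r\simeq\O(-\sum_\gP a_\gP D_\gP)$ for some integers $a_\gP\geq 0$. Suppose that $\M$ is a coherent sheaf on $Y_O$, flat over $O$, whose restriction to $U_O$ is $\F_O\otimes\L$. Then for all large $n$ we have, in $C$,
$$
\Delta^j\,\St\,\Hr^0(Y_O,\M(n))=\sum_{m\geq 0}\epsilon_j\bigl((\N-1)^m[\F(n)|_D]\bigr)\sum_{\gP\mid p}\binom{a_\gP/r}{m+1}[\gP].
$$
\end{prop}

\begin{proof}
Fix a large $n$ and put $f(x)=s_j([\F_O(n)\otimes\L^x])$ for $x\in\Z$. By Serre vanishing the left hand side is $f(1)$. We have $f(0)=0$. By (\ref{unip}), $f(x)$ is a finite sum of terms $\binom{x}{i}c_i$ with $c_i\in C$, and the sum over $m$ in the statement is finite.

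A local equation of $D$ divides $p$, so it is a nonzero divisor on $\F$. Hence for $x\geq 0$ the sheaf $\F_O(n)\otimes\L^{rx}$ is a subsheaf of $\F_O(n)$. The quotient has a filtration with graded pieces $i_{\gP*}(\N^i\otimes\F(n)|_D)$ for $0\leq i<a_\gP x$. From (\ref{vert}) we get
$$
f(rx)=\sum_\gP\ \sum_{0\leq i<a_\gP x}\epsilon_j\bigl(\N^i[\F(n)|_D]\bigr)[\gP].
$$
Now $\N^i=\sum_m\binom{i}{m}(\N-1)^m$ and $\sum_{0\leq i<y}\binom{i}{m}=\binom{y}{m+1}$. Therefore
$$
f(rx)=\sum_{m\geq 0}\epsilon_j\bigl((\N-1)^m[\F(n)|_D]\bigr)\sum_\gP\binom{a_\gP x}{m+1}[\gP].
$$
Lemma \ref{dense} allows us to put $x=1/r$.
\end{proof}

\begin{Remark}
When $Y$ is regular, $Z$ is empty, $j=0$ and $\L$ comes from a tame cover, this is a prime-to-$r$ form of the main theorem of [CPT, \S 3]. That theorem also gives information at the primes dividing $r$.
\end{Remark}

\section{The branch divisor of the Siegel cover}\label{geom}

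In this section and the next we assume that $p\equiv 1$ mod $er$, and we put $t=(p-1)/r$. Then $e$ divides $t$, and ${\rm ker}(\chi)$ is the kernel of $b\mapsto b^t$.

\subsection{}\label{setup}
We use the following results of Faltings and Chai [FC, IV.5.7 and V.2.3]. The minimal compactification $A^*$ is a normal scheme, projective and flat over $\Z$. It is stratified by the coarse moduli schemes $A_i$ of principally polarized abelian varieties of dimension $i$, for $0\leq i\leq g$. There is a toroidal compactification $\overline\A$, smooth and proper over $\Z$, which carries a semi-abelian scheme $G$. It has a morphism to $A^*$ which sends a point to the abelian part of the fiber of $G$. We write $\O(1)$ for the descent of $\omega^e$ to $A^*$, and also for its pullbacks.

Let $X^*$ be the normalization of $A^*$ in the function field of the coarse space of $\X$. Set
$$
X=X^*/{\rm ker}(\chi),\qquad Y=X^*/\fp^*.
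$$
Since $\chi(-1)=1$, the map $\pi:X\to Y$ is a cyclic cover of degree $r$ of normal schemes which are finite over $A^*$. Let $\M$ be the $\chi$-eigensheaf of $\pi_*\O_X\otimes_\Z O$. The boundary of $X^*$ has codimension $g\geq 2$, so
\begin{equation}\label{sections}
M_{en}(\chi)=\Hr^0(Y_O,\M(n)).
\end{equation}

Let $Z^*\subset A^*$ be the closure of the union of three loci:
\begin{enumerate}
\item[(i)] the stratum $A_{g-2}$;
\item[(ii)] the non-ordinary locus of $A_{g-1}\otimes\fp$;
\item[(iii)] the locus in $A_g\otimes\fp$ where the $a$-number is at least $2$.
\end{enumerate}
Their dimensions are $d-2g+2$, $d-g-1$ and $d-3$; for the last one see [vdG]. Let $Z\subset Y$ be the inverse image of $Z^*$, and let $U=Y-Z$.

\begin{lemma}\label{small}
The subset $Z$ is $j$-negligible for $j\geq d-2$, and $\dim Z_\fp\leq d-3$.
\end{lemma}

\begin{proof}
All the dimensions above are at most $d-3$, except that of (i) when $g=2$. In that case the stratum is $A_0=\Spec\Z$. Its fiber at $p$ has dimension $0=d-3$, and $\O(1)$ is trivial on it. Now apply Remark \ref{crit}.
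\end{proof}

Let $D\subset U$ be the branch locus of $\pi$, with its reduced structure. Let $\tau:\fp^*\to\Z_p^*$ be the Teichm\"uller character.

\begin{prop}\label{local}
\begin{enumerate}
\item[a.] The scheme $D$ is a Cartier divisor on $U$ contained in $U_\fp$.
\item[b.] Let $R$ be the completed strict henselization of $U$ at a point of $D$. Then $X_R=\Spec R[u]/(u^r-\varphi)$, where $\varphi$ is an equation of $D$ and $\langle b\rangle^*u=\tau(b)^tu$.
\item[c.] At the points of $D$ above the boundary of $A^*$, one can take $\varphi=-p$.
\end{enumerate}
\end{prop}

The proof occupies the next two paragraphs.

\subsection{The interior}\label{interior}
Let $\Y$ be the stack of pairs $(A,H)$, with $H\subset A$ a finite flat subgroup scheme of order $p$, restricted to the open subset $A_g-Z^*$. It is proper over the corresponding open substack of $\A$. It is also quasi-finite, because an abelian variety of $a$-number at most one has only finitely many subgroup schemes of order $p$.

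Over $\Z[1/p]$ the stack $\Y$ is \'etale over $\A$, and $\X$ is the $\fp^*$-torsor of generators of $H$. The automorphisms of a point of $\Y$ act on $H$ through $e$-th roots of unity, and these lie in ${\rm ker}(\chi)$. Hence $\pi$ is \'etale at the interior points of residue characteristic different from $p$.

We now work over $\Z_p$. By the classification of Oort and Tate [OT], $H$ is given by an invertible sheaf $\I$ and homomorphisms
$$
\alpha:\I^{p-1}\to\O_\Y,\qquad \beta:\O_\Y\to\I^{p-1}
$$
whose composite is $p$ times a unit. Locally $H=\Spec\O_\Y[w]/(w^p-\alpha w)$, where $w$ generates $\I$ and $\fp^*$ acts on $w$ by $\tau$. The classification also shows that every pairing $H\times H\to\mu_p$ is symmetric. As $p$ is odd, $H$ is therefore isotropic for the Weil pairing, and $\Y$ is an open substack of a Siegel moduli stack with parahoric level structure. G\"ortz [Go] proved that these stacks are flat over $\Z_p$ with reduced special fiber. It follows that $\Y$ is normal, and that its coarse space is the interior of $U_{\Z_p}$.

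At a generic point of the special fiber of $\Y$, the prime $p$ is a uniformizer, so $\alpha$ is either a unit or a uniformizer. The finite flat cover $w^{p-1}=\alpha$ thus satisfies Serre's criterion for normality, and so it is equal to $\X$ over $\Y$. Its quotient by ${\rm ker}(\chi)$ is
\begin{equation}\label{kummer}
\Spec\bigl(\O_\Y\oplus\I^t\oplus\cdots\oplus\I^{(r-1)t}\bigr),
\end{equation}
with multiplication given by $\alpha$. The stabilizers of $\Y$ have exponent dividing $e$. Their orders are therefore prime to $p$, and they act trivially on the fibers of $\I^t$. Hence $\I^t$, $\alpha$ and the description (\ref{kummer}) descend to the coarse space. The zero scheme $\D$ of $\alpha$ is a generically reduced Cartier divisor on a normal stack, so it is reduced. Its coarse space is the interior of $D$. This proves parts (a) and (b) of Proposition \ref{local} at interior points.

\subsection{The boundary}
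Let $y\in U$ lie above the boundary. Its image in $A^*$ is given by a principally polarized abelian variety $B_0$ of dimension $g-1$ over an algebraically closed field $\kappa$. If $\kappa$ has characteristic $p$, then $B_0$ is ordinary. Let $R$ be the completed strict henselization of $U$ at $y$, which is a normal domain.

The normalization of $\overline\A$ in $\Y_\Q$ is proper over $Y$, and its coarse space is birational to $Y$. Let $\W$ be its base change to $R$. Then $\W$ is normal and connected, and its reduced geometric closed fiber $\W_0$ is connected. A connected finite \'etale cover of $\W$ is proper over $R$, so its closed fiber is connected too. Thus $\pi_1(\W_0)\to\pi_1(\W)$ is surjective.

Over $\W_0$ the group $G$ is an extension of an abelian scheme $B$ by a torus of rank one. Every geometric fiber of $B$ is isomorphic to $B_0$ as a polarized variety. Since $\W_0$ is reduced, $B$ is a twist of $B_0$ by a torsor under the finite group ${\rm Aut}(B_0)$. Define a subgroup scheme $J_0$ of $G$ over $\W_0$ as follows. If ${\rm char}\,\kappa\neq p$, let $J_0=G[p]$, which is \'etale of order $p^{2g-1}$. If ${\rm char}\,\kappa=p$, let $J_0$ be the multiplicative part of $G[p]$, which has order $p^g$. In both cases $J_0$ lifts uniquely over each infinitesimal neighborhood of the closed fiber [SGA3, IX.3.6]. By Grothendieck's existence theorem it lifts to a finite flat subgroup scheme $J\subset G[p]$ over $\W$.

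Let $V$ be the \'etale group scheme $J$ in the first case, and the Cartier dual of $J$ in the second. On $\W_0$ the local system $V$ has a filtration with two graded pieces, whose monodromy factors through $\{\pm1\}$ and through ${\rm Aut}(B_0)$. Hence all eigenvalues of all elements of $\pi_1(\W)$ on $V$ are $e$-th roots of unity.

Now restrict to the dense open substack of $\W$ where $p$ is invertible and $G$ is abelian. There the Weil pairing identifies $G[p]/J$ with the Cartier dual of $J^\perp$. We have $J^\perp\subset J$, because $J$ is a hyperplane in the first case and is maximal isotropic in the second. So every composition factor of $G[p]$ is a composition factor of $V$ or of $V^\vee(1)$. The monodromy character of the line $H$ is therefore $\eta$ or $\eta\cdot{\rm cyc}$, where $\eta^e=1$ and ${\rm cyc}$ is the cyclotomic character mod $p$. The cover $X_R$ is generically given by the $t$-th power of this character, which is $1$ or ${\rm cyc}^t$.

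If ${\rm char}\,\kappa\neq p$, then $R$ contains the $p$-th roots of unity. It follows that either $X_R\to\Spec R$ is a trivial cover, or ${\rm char}\,\kappa=p$ and the cover is generically given by $u^r=-p$. The generic points of $U_\fp$ are interior points, so by \S\ref{interior} the element $p$ is a uniformizer at each height one prime of $R$ containing it. In the second case $R[u]/(u^r+p)$ is thus normal, and its spectrum is $X_R$. The branch locus is the whole fiber at $p$, which is reduced because $R$ is normal. The group $\fp^*$ acts on $u$ by a character. This character is $\tau^t$, as one sees from (\ref{kummer}) at a generic point of $D$, where $u$ is a uniformizer. This completes the proof of Proposition \ref{local}. \qed

\begin{cor}\label{power}
The sheaf $\L=\M|_{U_O}$ is invertible, and
$$
\L^r\simeq\O\Bigl(-\sum_a a\,D_{\sigma_a^{-1}\gP_\chi}\Bigr),
$$
where $a$ runs over the integers prime to $r$ with $0<a<r$.
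\end{cor}

\begin{proof}
Away from $D$ the cover $\pi$ is \'etale locally trivial. There $\L$ is invertible, and multiplication $\L^r\to\O$ is an isomorphism. Modulo $\sigma_a^{-1}\gP_\chi$ we have $\chi(b)\equiv b^{ta}$, so $\chi=\tau^{ta}$ in the completion of $O$ at this prime. At a point of $D_{\sigma_a^{-1}\gP_\chi}$, Proposition \ref{local}(b) shows that $\L$ is generated by $u^a$, and $(u^a)^r=\varphi^a$.
\end{proof}

\section{Intersection numbers and the class formula}\label{calc}

\subsection{}
Recall that $\N=\O_U(-D)|_D$. The divisor $D$ has pure dimension $d$. Since $\dim Z_\fp\leq d-3$, restriction gives isomorphisms $\CH_j(Y_\fp)\simeq\CH_j(U_\fp)$ for $j\geq d-2$. A class $\gamma\in\CH_j(U_\fp)$ therefore has a degree $\deg\gamma$ with respect to $\O(1)$. The same applies to $(A^*-Z^*)_\fp$. The map $\epsilon_j$ takes the $j$-th difference of a Hilbert polynomial. It vanishes on $F_{j-1}$, and it sends an element of $F_j$ with associated cycle $\gamma$ to $\deg\gamma$. For $m=1,2$ define the integer
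$$
I_m=\deg\bigl(c_1(\N)^m\cap[D]\bigr).
$$

\begin{prop}\label{numbers}
We have
$$
I_1=e^{d-1}\delta\,p^{g-1}(p-1),\qquad I_2=\tfrac12\,e^{d-2}\delta\,p^{g-2}(p-1)^3 .
$$
\end{prop}

\begin{proof}
The element $p$ of the ideal of $D$ gives a section of $\N$. Let $E$ be its zero scheme. By Proposition \ref{local}(c), $E$ does not meet the boundary. On the stack $\D$ the sheaf $\N$ is $\I^{p-1}$, and the section is $\beta$ up to a unit.

The equation $\alpha=0$ says that $H$ is killed by Frobenius. Subgroups of order $p$ killed by Frobenius correspond to line subbundles $\ell\subset\Lie\,A$ which are stable under the $p$-th power operation. Under this correspondence $\I=\ell^{-1}$, and $\beta$ is, up to a unit, the $p$-th power map $\ell^p\to\ell$. The stack $\D$ is reduced, of pure dimension $d$, and quasi-finite over $\A_\fp$. Its generic points are therefore ordinary, and $\beta$ is a nonzero divisor on $\D$. In particular $[E]=c_1(\N)\cap[D]$.

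Let $\PP\to\overline\A_\fp$ be the bundle of lines $\ell\subset\Lie\,G$. It is smooth of dimension $d+g-1$. Let $\E\subset\PP$ be the zero scheme of the $p$-th power map $\ell^p\to\Lie\,G$. Above a boundary point of $A^*-Z^*$ the group $G$ is ordinary and $\E$ is empty. So above $A^*-Z^*$ the stack $\E$ is the divisor $\beta=0$ of $\D$. It has the expected codimension $g$ there, and its class is $c_g(\Lie\,G\otimes\ell^{-p})$.

Put $\xi=c_1(\ell^{-1})$, so that $c_1(\N)=(p-1)\xi$ on $\D$. Let $\lambda_i$ be the Chern classes of the Hodge bundle $(\Lie\,G)^\vee$. We push cycles forward to $(A^*-Z^*)_\fp$, using intersection theory with rational coefficients on stacks [Vi]. The generic stabilizers of $\D$ are $\{\pm1\}$, so we obtain
$$
I_m=2e^{d-m}(p-1)^{m-1}\int_\PP\lambda_1^{d-m}\,\xi^{m-1}\sum_{i=0}^g(-1)^i\lambda_i\,(p\xi)^{g-i}.
$$
The direct images on $\overline\A_\fp$ of $\xi^{g-1}$, $\xi^g$ and $\xi^{g+1}$ are $1$, $\lambda_1$ and $\lambda_1^2-\lambda_2$. Lower powers of $\xi$ have direct image zero. Hence
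\begin{align*}
I_1&=2e^{d-1}(p^g-p^{g-1})\int\lambda_1^d,\\
I_2&=2e^{d-2}(p-1)\int\lambda_1^{d-2}\bigl(p^g(\lambda_1^2-\lambda_2)-p^{g-1}\lambda_1^2+p^{g-2}\lambda_2\bigr).
\end{align*}
These Chern numbers are the same on all fibers of $\overline\A\to\Spec\Z$. In characteristic zero one has Mumford's relation $\lambda_1^2=2\lambda_2$ on $\overline\A$, with rational coefficients [EV]. The expression in parentheses may thus be replaced by $\frac12p^{g-2}(p-1)^2\lambda_1^2$. Since $\delta=2\int\lambda_1^d$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
Consider first $M_{en}(\chi)$. By (\ref{sections}), Lemma \ref{small} and Corollary \ref{power}, we can apply Proposition \ref{branch} with $\F=\O_U$ and $j=d-1$ or $d-2$. Put
$$
\vartheta_m=\sum_a\binom{a/r}{m}\sigma_a^{-1}.
$$
We obtain
$$
\Delta^jh(n)=\sum_{m\geq 0}\epsilon_j\bigl((\N-1)^m[\F(n)|_D]\bigr)\cdot\vartheta_{m+1}[\gP_\chi].
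$$
The class $(\N-1)^m[\F(n)|_D]$ lies in $F_{d-m}$, and its associated cycle is $c_1(\N)^m\cap[D]$. So the terms with $m>d-j$ vanish, and the coefficient for $m=d-j$ is $I_m$. The term with $m=0$ vanishes by Stickelberger's theorem, which says that $\sum_aa\,\sigma_a^{-1}$ annihilates $[\gP_\chi]$ (see [La, Ch.~1]). Thus
$$
\Delta^{d-1}h(n)=I_1\vartheta_2[\gP_\chi],\qquad
\Delta^{d-2}h(n)=\bigl(q(n)\vartheta_2+I_2\vartheta_3\bigr)[\gP_\chi]
$$
for some integer $q(n)$. We have $\vartheta_2=\theta_2$. The identities
$$
\binom{x}{2}-\binom{1-x}{2}=0,\qquad \binom{x}{3}-\binom{1-x}{3}=\frac{x(x-1)(2x-1)}{6}
$$
show that $(1-\iota)\vartheta_2=0$ and $(1-\iota)\vartheta_3=\theta_3$. Proposition \ref{numbers} now gives (\ref{quad}) and (\ref{cubic}).

For cusp forms, let $\partial X$ and $\partial Y$ be the reduced boundaries, which are flat over $\Z$. We replace $\M$ by the subsheaf of sections vanishing on $(\partial X)_O$. Over $U$ the map $\pi$ is flat, and it is \'etale in characteristic zero, so $\partial X$ is the scheme theoretic inverse image of $\partial Y$. The new sheaf therefore restricts to $\F_O\otimes\L$, where $\F$ is the ideal of $\partial Y$. The cycle associated to $\F|_D$ is again $[D]$, and the argument is unchanged. \qed

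\section{Lattices without a basis}\label{last}

\subsection{A family of quadratic fields}
We need the following result of Dominguez, Miller and Wong. They obtain their fields by writing suitable perfect powers as sums of two primes in the stated congruence classes.

\begin{thm}[{[DMW]}]\label{dmw}
For every $M\geq 1$ there are infinitely many pairs of primes $p_1\equiv 3$ and $p_2\equiv 5$ {\rm mod} $8$ such that the $2$-Sylow subgroup of the class group of $\Q(\sqrt{-p_1p_2})$ is cyclic of order $2^M$.
\end{thm}

Let $v$ be the $2$-adic valuation. The next lemma is proved by a congruence between $2$-adic $L$-functions of the kind used by Sinnott [Si]. It reflects the formula of Ferrero [Fe] and Kida [Ki], by which these fields have $\lambda$-invariant one.

\begin{lemma}\label{bern}
Let $r=p_1p_2$, where $p_1\equiv 3$ and $p_2\equiv 5$ {\rm mod} $8$ are primes. Let $\psi$ be the quadratic character of $\Q(\sqrt{-r})$. Then the generalized Bernoulli number $B_{3,\psi}=r^2\sum_a\psi(a)B_3(a/r)$ satisfies $v(B_{3,\psi})=4$.
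\end{lemma}

\begin{proof}
For an integer $c$ prime to $2r$, let $E_c$ be the regularized Bernoulli measure on $(\Z/r)^*\times\Z_2^*$. It is odd and takes values in $\Z_2$. For $m\geq 1$, and a primitive character $\phi$ whose conductor divides $8r$, we have
\begin{equation}\label{moment}
\int\phi(x)x^{m-1}\,dE_c=(1-\phi(c)c^m)\,\frac{B_{m,\phi}}{m}\prod_{l\mid 2r}(1-\phi(l)l^{m-1})
\end{equation}
(see [La, Ch.~2, \S 2]). Choose $c\equiv 5$ mod $8$ with $\psi(c)=-1$. Let $\phi_4$ be the nontrivial character mod $4$, and write $x\in\Z_2^*$ as $\phi_4(x)c^{z(x)}$ with $z(x)\in\Z_2$. For $\phi=\psi$ or $\phi_4$, put
$$
G_\phi(T)=\frac12\int\phi(x)(1+T)^{z(x)}\,dE_c .
$$
Both $\phi$ and $E_c$ are odd, so $G_\phi$ is the integral of the same function over $x\equiv 1$ mod $4$. Hence $G_\phi\in\Z_2[[T]]$ and $G_\psi\equiv G_{\phi_4}$ mod $2$. For odd $m$, the value $2G_\phi(c^{m-1}-1)$ is given by (\ref{moment}).

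Comparing these values shows that
$$
G_{\phi_4}(T)=G_0(T)\prod_{i=1}^2\bigl(1-\phi_4(p_i)(1+T)^{z(p_i)}\bigr),
$$
where $G_0$ is the series defined in the same way with $r=1$. Its constant term $G_0(0)=(c-1)/4$ is a unit, and both $z(p_i)$ are odd. So $G_\psi$ is congruent mod $2$ to $T^2$ times a unit. By Weierstrass preparation, $G_\psi$ is a distinguished quadratic polynomial times a unit.

We now find the two zeros. Since $-r\equiv 1$ mod $8$, we have $\psi(2)=1$, and (\ref{moment}) with $m=1$ gives $G_\psi(0)=0$. Next let $\phi(x)=\psi(x)\phi_4(x)(-1)^{z(x)}$. This character has conductor $8r$, and $\phi(c)=1$. For even $m$, (\ref{moment}) gives
$$
2G_\psi(-c^{m-1}-1)=(1-c^m)\,B_{m,\phi}/m .
$$
The numbers $B_{m,\phi}/m$ are $2$-adically bounded. To see this, apply (\ref{moment}) with an integer $c'$ such that $\phi(c')=-1$, and note that $v(1+c'^m)=1$. Letting $m$ tend to $0$ in $\Z_2$, we get $G_\psi(-c^{-1}-1)=0$.

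Thus $G_\psi(T)$ is $T(T+1+c^{-1})$ times a unit. As $v(c^2-1)=3$ and $v(1+c^{-1})=1$, it follows that $v(G_\psi(c^2-1))=4$. Finally, (\ref{moment}) with $m=3$ gives
$$
G_\psi(c^2-1)=-\tfrac12(1+c^3)B_{3,\psi},
$$
and $(1+c^3)/2$ is odd.
\end{proof}

\subsection{Proof of Theorem \ref{nonfree}}
Let $M$ be a large integer, to be chosen in terms of $g$ and $L$. Take $r=p_1p_2$ as in Theorem \ref{dmw}. Put $K=\Q(\sqrt{-r})\subset\Q(\zeta_r)$, and let $\gamma_0\in\Cl(K)$ be a class of order $2^M$.

We first choose $p$. Let $K'$ be the Hilbert class field of $K$. The field $K'\cap\Q(\zeta_{2er})$ is abelian over $\Q$, so it lies in the genus field of $K$. The genus field is contained in $\Q(\zeta_r)$, and it is fixed by the Artin symbol of $2\gamma_0$. Hence there is an element of ${\rm Gal}(K'(\zeta_{2er})/K)$ which restricts to this Artin symbol on $K'$ and to the nontrivial automorphism of $\Q(\zeta_{2er})/\Q(\zeta_{er})$. By the Chebotarev density theorem, there is a set of primes $p$ of positive density such that
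$$
p\equiv 1\ {\rm mod}\ er,\qquad v(p-1)=v(e),
$$
and the two primes of $K$ above $p$ have the classes $\pm2\gamma_0$. Fix such a $p$ and a character $\chi$ of $\fp^*$ of order $r$. The norm ${\mathfrak p}$ of $\gP_\chi$ to $K$ is a prime above $p$, so its class has order $2^{M-1}$.

Let $h(n)$ be as in Theorem \ref{formula}, for either of the two lattices. Let $u(n)$ be the $2$-primary component of the norm of $(1-\iota)h(n)$ to $K$; this makes sense because $r$ is odd. The norm of $\sigma_a^{-1}[\gP_\chi]$ is $\psi(a)[{\mathfrak p}]$. So (\ref{cubic}) gives, for large $n$,
$$
\Delta^{d-2}u(n)=\gamma,\qquad\hbox{where}\quad \gamma=I_2\cdot\frac{B_{3,\psi}}{3r^2}\,[{\mathfrak p}].
$$
By Lemma \ref{bern} and the choice of $p$, the scalar on the right has valuation
$$
v(e^{d-2}\delta)+3v(e)+3,
$$
which depends only on $g$. We can therefore choose $M$, in terms of $g$ and $L$ alone, so that the order of $\gamma$ exceeds $L!\,L^{d^2}$.

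Suppose now that $n_0$ is large, and that the Steinitz class in weight $e(n_0+x)$ has order at most $L$ for $d-1$ distinct integers $x=x_0,\ldots,x_{d-2}$ in $[0,L)$. Then $L!\,u(n_0+x_i)=0$ for all $i$. Newton's formula gives
$$
u(n_0+x_i)=\sum_{j=0}^{d-2}\binom{x_i}{j}\Delta^ju(n_0).
$$
The determinant of the matrix $\bigl(\binom{x_i}{j}\bigr)$ is
$$
w=\prod_{i<i'}(x_{i'}-x_i)\Big/\prod_{j=0}^{d-2}j!\,,
$$
a nonzero integer of absolute value at most $L^{d^2}$. By Cramer's rule, $L!\,w$ annihilates $\Delta^{d-2}u(n_0)=\gamma$. This contradicts the choice of $M$. Theorem \ref{dmw} provides infinitely many $r$ for this $M$, so the proof is complete. \qed

\end{document}
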